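\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newcommand{\begr}[1]{\textbf{#1}}
\newcommand{\Pperf}{P_{\mathrm{perf}}}
\newcommand{\Pmax}{P_{\mathrm{max}}}
\newcommand{\Paug}{P_{\mathrm{aug}}}
\newcommand{\Pray}{P_{\mathrm{ray}}}
\newcommand{\quo}[1]{/_{\!#1}\,}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Hereditary Properties and Perfect $f$-Factors in All Cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a hereditary property, in the absence of iterated stationary
destructions, guarantees a perfect $f$-factor in a graph of any cardinality, and more
generally in any hypergraph with countable edges. Niedermeyer, Shelah and Steffens
proved this for graphs of size at most $\aleph_1$. We obtain necessary and sufficient
conditions with no restriction on the size or on the values of $f$. For size
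$\aleph_n$ the criterion has $2^n$ clauses, and bipartite graphs show that none of
them can be omitted.
\end{abstract}

In this paper a \begr{hypergraph} $G=(V,E)$ consists of a possibly empty set $V$ of
vertices and a set $E$ of nonempty countable subsets of $V$, the edges. We assume
$V\cap E=\emptyset$. If all edges have two elements, $G$ is a \begr{graph}. For
$F\subseteq E$, the number of edges of $F$ containing $x$ is written $d_F(x)$.

A \begr{pair} $\Gamma=(G,f)$ is a hypergraph with a cardinal-valued function $f$ on
its vertices. A set $F\subseteq E$ is a \begr{factor} of $\Gamma$, or an $f$-factor
of $G$, if $d_F\leq f$, and it is \begr{perfect} if $d_F=f$. We put
$U=U(\Gamma):=V\cup E$ and $\|\Gamma\|:=|U|+\aleph_0$. The pairs with $f\leq d_E$ form
the class $\mathcal C$. We work in ZFC. The letters $\kappa,\lambda,\mu,\nu$ stand for
infinite cardinals, and $\aleph_0$ counts as regular.

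The question is which pairs have a perfect factor. Tutte \cite{T1} answered it for
finite graphs, and Niedermeyer \cite{N} for countable graphs with finite-valued $f$.
Niedermeyer, Shelah and Steffens \cite[Theorem~2]{NSS} proved that a graph of size
$\aleph_1$ has a perfect $f$-factor if it has a hereditary property $P$ and is not
$P$-destructed. For size $\aleph_2$ their criterion postulates a suitable chain of
subgraphs with auxiliary degree functions, and uncountable limit cardinals are not
treated. We extend their theorem to all cardinalities and to hypergraphs (Theorem~1)
and derive necessary and sufficient conditions (Theorem~2). On the way, their
criterion by augmentation is freed from the assumption that $f$ is finite-valued
(Lemma~3). Theorem~3 shows that their theorem becomes false if $\aleph_1$ is simply
replaced by $\aleph_2$, and that destructions of every finite depth are needed.

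The closest results in arbitrary cardinality are the criterion of Aharoni,
Nash-Williams and Shelah \cite{ANS} for transversals and that of Aharoni \cite{A} for
perfect matchings in graphs. The latter also yields a criterion for $f$-factors of
graphs, by a variant of Tutte's reduction \cite{T2}: replace each vertex $x$ by $f(x)$
copies, and each edge by two adjacent vertices, each joined to all copies of one end.
So for graphs the mere existence of a criterion is not new. Aharoni's duality theory
does not extend to hypergraphs, however. It gives every graph a strongly maximal
matching, and a $3$-uniform hypergraph need not have one \cite{HR}. We do not use the
theorems of \cite{A,ANS}, but we borrow from \cite{ANS} the idea of defining
obstructions by recursion on regular cardinals. Nested stationary sets also occur in
Shelah's $\lambda$-systems \cite{S2}, and our singular case adapts the closure
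argument of his compactness theorem \cite{S1}. Jo\'o \cite{Jo} uses these ideas to
reduce a path packing problem to its countable case.

An edge $e$ is \begr{usable} in $\Gamma$ if $f(v)>0$ for all $v\in e$. In this case
$\Gamma-e$ is the pair obtained by removing $e$ from $E$ and lowering $f(v)$ by one
for each $v\in e$ with $f(v)$ finite. If $\Gamma\in\mathcal C$, then
$\Gamma-e\in\mathcal C$. By a \begr{property} we mean a subclass of $\mathcal C$.
Following \cite{NSS}, we call $P$ \begr{hereditary} if, whenever $P(\Gamma)$ and
$f(x)>0$, some usable edge $e\ni x$ satisfies $P(\Gamma-e)$.

\paragraph{Example~1} Write $\Pperf(\Gamma)$ if $\Gamma$ has a perfect factor $F$.
This is hereditary, since any edge of $F$ at $x$ can serve as $e$.

\paragraph{Example~2} Recursively, call $\Gamma$ an \begr{$\alpha$-obstruction} if it
has a vertex $x$ with $f(x)>0$ such that, for every usable $e\ni x$, the pair
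$\Gamma-e$ is a $\beta$-obstruction for some $\beta<\alpha$. Write $\Pmax(\Gamma)$ if
$\Gamma\in\mathcal C$ and $\Gamma$ is an $\alpha$-obstruction for no ordinal $\alpha$.
For graphs this is the property $P_2$ of \cite{NSS}, and Lemma~1 of that paper carries
over.

\paragraph{Lemma~1} $\Pmax$ is hereditary, and every hereditary property implies it.

\paragraph{Proof} Let $\Pmax(\Gamma)$ and $f(x)>0$. If $\Gamma-e$ were a
$\beta_e$-obstruction for each usable $e\ni x$, then $\Gamma$ would be an
$\alpha$-obstruction for any $\alpha$ above all $\beta_e$. So $\Pmax$ is hereditary.
If $P$ is hereditary and some $\alpha$-obstruction has $P$, then so does some
$\beta$-obstruction with $\beta<\alpha$. Hence there is no such $\alpha$.

\paragraph{Example~3} Let $G$ be a graph and $W:=\{v\in V\colon f(v)<\aleph_0\}$. Call
$F\subseteq E$ \begr{admissible} if $d_F\leq f$ on $W$. An admissible set $F'$
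\begr{improves $F$ at $x$} if $d_{F'}\geq d_F$ on $W$ and $d_{F'}(x)>d_F(x)$. Write
$\Paug(\Gamma)$ if $\Gamma\in\mathcal C$, $G$ is a graph, and every admissible $F$ can
be improved at every vertex $x$ with $d_F(x)<\min\{f(x),\aleph_0\}$. A graph with a
perfect $f$-factor has this property, since that factor can always serve as $F'$.

\paragraph{Remark} Improvements can be made along trails. Let $F'$ improve $F$ at $x$,
with $d_F(x)$ finite. At each $v\in W\cup\{x\}$, give the finitely many edges of
$F\setminus F'$ at $v$ distinct partners among the edges of $F'\setminus F$ at $v$.
Passing from partner to partner splits $F\sd F'$ into edge-disjoint alternating trails,
finite or infinite. Call one of them an \begr{$x$-trail} if it begins at $x$ with an
edge that has no partner at $x$. If $d_{F'}(x)\geq d_F(x)+k$, there are at least $k$
such edges, and hence at least $k/2$ different $x$-trails. For each $x$-trail $T$ the
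set $F\sd T$ improves $F$ at $x$. Indeed, partners cancel and the other edges at
$v\in W\cup\{x\}$ lie in $F'\setminus F$, so $d_F(v)\leq d_{F\sd T}(v)\leq d_{F'}(v)$.

For finite-valued $f$, the property $\Paug$ therefore says that, for each factor $F$,
every $x$ with $d_F(x)<f(x)$ starts an $F$-augmenting trail. This means an alternating
trail $T$ which begins and, if finite, ends with an edge outside $F$, and for which
$F\sd T$ is a factor. This is the property $P_4'$ of \cite{NSS}. We may thus quote the
following result of Niedermeyer (\cite[Corollary~4]{N}, see \cite[Lemma~3]{NSS}).

\paragraph{Lemma~2} The property ``$\Paug(\Gamma)$ and $f$ is finite-valued'' is
hereditary.

\paragraph{Lemma~3} $\Paug$ is hereditary.

\paragraph{Proof} Let $\Paug(\Gamma)$ and $f(x)>0$. We build a finite-valued pair
$\Gamma^*\in\mathcal C$. For every $v\notin W$ and every edge $e$ at $v$, replace the
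end $v$ of $e$ by the first vertex of a new ray (one-way infinite path) $R_{v,e}$.
Discard $V\setminus W$. If $x\notin W$, add a new vertex $x^*$ adjacent to the second
vertex of each $R_{x,e}$. All new vertices get the value $1$, and we regard $E$ as a
set of edges of $\Gamma^*$. Then:
\begin{itemize}
\item[(1)] If $N$ is a factor of $\Gamma^*$, then $N\cap E$ is admissible and has the
same degrees on $W$.
\item[(2)] Let $F$ be admissible and, if $x\notin W$, let $F$ contain an edge $e$ at
$x$. Then $F=N\cap E$ for a factor $N$ of $\Gamma^*$ which covers all new vertices.
\end{itemize}
For (2), match $x^*$, if present, into $R_{x,e}$, and match the uncovered tail of each
ray along the ray.

Let $N$ be a factor of $\Gamma^*$ whose degree at $z$ is less than the value of $z$.
Start with $N\cap E$ and improve it at $z$ if $z\in W$. If $x\notin W$ and the
resulting set has no edge at $x$, improve it at $x$. Now (2) gives a factor improving
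$N$ at $z$. Hence $\Paug(\Gamma^*)$.

If $x\in W$, Lemma~2 gives a usable edge $e\in E$ at $x$ such that
$\Gamma^{**}:=\Gamma^*-e$ has $\Paug$. If $x\notin W$, apply Lemma~2 at $x^*$. It
selects an edge $e^*$ from $x^*$ to some $R_{x,e}$. Apply it again at the first vertex
of this ray, where $e$ is now the only edge that can be usable. Then
$\Gamma^{**}:=(\Gamma^*-e^*)-e$ has $\Paug$. In both cases $e$ is usable in $\Gamma$
and contains $x$. We show $\Paug(\Gamma-e)$.

Let $F$ be admissible in $\Gamma-e$, and let $y$ be a vertex at which an improvement
is required. A subset of $E\setminus\{e\}$ is admissible in $\Gamma-e$ exactly if it
is a factor of $\Gamma^{**}$. So if $y\in W$, we improve $F$ in $\Gamma^{**}$ and
intersect with $E$. If $y\notin W$, consider $F_1:=F\cup\{e\}$, which is admissible in
$\Gamma$. At most three successive improvements at $y$ give an $F'$ with
$d_{F'}(y)\geq d_{F_1}(y)+3$. By the Remark, $F_1\sd F'$ contains two edge-disjoint
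$y$-trails. One of them, $T$, avoids $e$, and $F\sd T$ improves $F$ at $y$ in
$\Gamma-e$.

\paragraph{Example~4} Write $\Pray(\Gamma)$ if $G$ is a graph, $f\leq1$, and
$f^{-1}(1)$ can be partitioned into rays, edges and single vertices so that each of the
single vertices is adjacent to the first vertices of infinitely many of the rays. This
is hereditary. If $x$ is a single vertex, use an edge from $x$ to the first vertex of a
ray and shorten that ray. If $x$ lies on an edge of the partition, use that edge. If
$x$ lies on a ray, first split an even initial segment containing $x$ into edges. In
each case every remaining single vertex loses at most one of its rays.

\bigskip

We need some facts about the set $[U]^{<\kappa}$ of subsets of $U$ of size less than
$\kappa$, for regular uncountable $\kappa$. A \begr{club} in it is a cofinal subset
closed under unions of nonempty increasing chains of length less than $\kappa$. A set
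is \begr{stationary} if it meets every club. We write $[U]^{\leq\lambda}$ for
$[U]^{<\lambda^+}$. An \begr{operation} is a map $h\colon[U]^{<\omega}\to U$, and $A$
is closed under $h$ if $h(a)\in A$ for all finite $a\subseteq A$. The following results
of Jech and Menas can be found in \cite[Chapter~8]{J}.
\begin{itemize}
\item[(C1)] An intersection of fewer than $\kappa$ clubs in $[U]^{<\kappa}$ is a club.
\item[(C2)] If $U'\subseteq U$ and $C$ is a club in $[U]^{<\kappa}$, then
$\{A\cap U'\colon A\in C\}$ contains a club in $[U']^{<\kappa}$.
\item[(C3)] Let $U\neq\emptyset$. The members of $[U]^{\leq\lambda}$ closed under at
most $\lambda$ given operations form a club. For every club $C$ in $[U]^{\leq\lambda}$
there are operations $h_i$ $(i<\lambda)$ such that each member of $[U]^{\leq\lambda}$
closed under all of them lies in $C$. We say that they \begr{generate} $C$.
\end{itemize}
If $|U|<\kappa$, then $\{U\}$ is the smallest club, and these facts are trivial.

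\paragraph{Definition} Let $\kappa$ be regular and uncountable and let
$A\in[U]^{<\kappa}$. The \begr{quotient} $\Gamma\quo{\kappa}A$ is the pair
$((V',E'),f\upharpoonright V')$ with
\begin{eqnarray*}
V'&:=&\{x\in V\colon x\notin A\text{ or }f(x)\geq\kappa\},\\
E'&:=&\{e\in E\setminus A\colon e\subseteq V'\}.
\end{eqnarray*}
For a property $P$ we define by recursion on regular $\kappa$ when $\Gamma$ is
\begr{$(P,\kappa)$-destructed}. For $\kappa=\aleph_0$ this means that $P(\Gamma)$
fails. For $\kappa>\aleph_0$ it means that
$$S_\kappa(\Gamma):=\{A\in[U]^{<\kappa}\colon \Gamma\quo{\kappa}A
\text{ is $(P,\mu)$-destructed for some regular }\mu<\kappa\}$$
is stationary. A property $Q$ is \begr{stable} if, whenever $Q(\Gamma)$ and $\kappa$ is
regular and uncountable, $Q(\Gamma\quo{\kappa}A)$ holds for all $A$ in some club.

\bigskip

The next lemma is our form of the Transfer Lemma of \cite{NSS}.

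\paragraph{Lemma~4}
\begin{itemize}
\item[(i)] Let $\kappa$ be regular and uncountable, let $F$ be a factor of $\Gamma$,
and put $X:=\{x\in V\colon d_F(x)<f(x)\}$. If $|X|<\kappa$ and $f<\kappa$ on $X$, then
$\Gamma\quo{\kappa}A$ has a perfect factor for all $A$ in some club. In particular
$\Pperf$ is stable.
\item[(ii)] If $Q$ is stable and implies $P$, then no pair with $Q$ is
$(P,\kappa)$-destructed for any regular $\kappa$.
\end{itemize}

\paragraph{Proof} (i) Consider the sets $A\in[U]^{<\kappa}$ such that $X\subseteq A$,
each edge $e\in A$ is a subset of $A$, and for each vertex $x\in A$ with $f(x)<\kappa$
all edges of $F$ at $x$ belong to $A$. Since edges are countable, these sets form a
club. For such an $A$, the third requirement shows that $F\setminus A$ consists of
edges of $\Gamma\quo{\kappa}A$. Let $x$ be a vertex of this quotient. Then $x\notin X$.
If $x\notin A$, no edge in $A$ contains $x$. If $x\in A$, then
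$d_F(x)\geq\kappa>|A|$. Either way $d_{F\setminus A}(x)=f(x)$.

(ii) Use induction on $\kappa$. The case $\aleph_0$ is clear. For larger $\kappa$, the
club given by stability misses $S_\kappa(\Gamma)$ by the inductive hypothesis.

\paragraph{Lemma~5} \textit{(Absorption Lemma)} Let $\kappa\leq\nu$ be regular and
uncountable and let $A\in[U]^{<\kappa}$. If $\Gamma':=\Gamma\quo{\kappa}A$ is
$(P,\nu)$-destructed, then so is $\Gamma$.

\paragraph{Proof} Put $U':=U(\Gamma')$. For $A\subseteq B\in[U]^{<\nu}$ we have
$$\Gamma\quo{\nu}B=\Gamma'\quo{\nu}(B\cap U').$$
Indeed, a vertex with $x\notin B$ or $f(x)\geq\nu$ is a vertex of $\Gamma'$, so both
sides have the same vertices. An edge outside $B$ that consists of such vertices is an
edge of $\Gamma'$, so they have the same edges. Now let $C$ be a club in $[U]^{<\nu}$.
By (C2) there is $B\in C$ with $A\subseteq B$ and $B\cap U'\in S_\nu(\Gamma')$. Then
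$B\in S_\nu(\Gamma)$.

\paragraph{Definition} A set $B\in[U]^{\leq\lambda}$ is \begr{$\lambda$-solvable} in
$\Gamma$ if there is $F\subseteq E\cap B$ with $\bigcup F\subseteq B$ and
$d_F(x)=\min\{f(x),\lambda\}$ for all $x\in V\cap B$.

\paragraph{Lemma~6} Let $P$ be hereditary, and suppose that $\Gamma$ is
$(P,\kappa)$-destructed for no regular $\kappa\leq\lambda$. Then the $\lambda$-solvable
sets are stationary in $[U]^{\leq\lambda}$.

\paragraph{Proof} We use induction on $\lambda$, for all pairs at once. We may assume
$U\neq\emptyset$. Let $C$ be a club in $[U]^{\leq\lambda}$.

For $\lambda=\aleph_0$ we follow the proof of \cite[Theorem~1]{NSS}. We choose sets
$B_0\subseteq B_1\subseteq\cdots$ in $C$, with $B_0\cap V\neq\emptyset$, and pairs
$\Gamma_0=\Gamma,\Gamma_1,\ldots$ with $P$. At step $n$ we treat one vertex
$x_n\in B_n$, arranging that each vertex of $B:=\bigcup_nB_n$ is treated infinitely
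often. If $x_n$ has value $0$ in $\Gamma_n$, nothing changes. Otherwise select a usable
edge $e\ni x_n$ of $\Gamma_n$ such that $\Gamma_{n+1}:=\Gamma_n-e$ has $P$, and choose
$B_{n+1}\supseteq B_n\cup\{e\}\cup e$ in $C$. Then $B\in C$. A vertex $x\in B$ lies in
exactly $f(x)$ selected edges if $f(x)$ is finite, and in $\aleph_0$ of them otherwise.
So $B$ is $\aleph_0$-solvable.

Now let $\lambda>\aleph_0$. Call a pair \begr{good} if it is $(P,\kappa)$-destructed for
no regular $\kappa\leq\lambda$. For each regular uncountable $\kappa\leq\lambda$ fix a
club $D_\kappa$ in $[U]^{<\kappa}$ disjoint from $S_\kappa(\Gamma)$. Then
\begin{equation}\label{good}
\Gamma\quo{\kappa}A\text{ is good for every }A\in D_\kappa.
\end{equation}
The regular cardinals below $\kappa$ are excluded by the choice of $D_\kappa$, and
those from $\kappa$ to $\lambda$ by Lemma~5. The inductive hypothesis and (C2) give the
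following.
\begin{itemize}
\item[$(*)$] If $\Gamma'$ is a good quotient of $\Gamma$ and $\nu<\lambda$, then every
club in $[U]^{\leq\nu}$ has a member $A$ such that $A\cap U(\Gamma')$ is $\nu$-solvable
in $\Gamma'$.
\end{itemize}
Let $h_i$ $(i<\lambda)$ generate $C$, and let $\varrho$ be the cofinality of $\lambda$.
We construct infinite cardinals $\lambda_\xi<\lambda$ and sets
$A_\xi\in[U]^{\leq\lambda_\xi}$ for $\xi<\varrho$ such that:
\begin{itemize}
\item[(a)] $(A_\xi)_{\xi<\varrho}$ is increasing and continuous, and $A_0=\emptyset$.
\item[(b)] If $\lambda=\mu^+$, then all $\lambda_\xi$ equal $\mu$. If $\lambda$ is a
limit cardinal, then $(\lambda_\xi)_{\xi<\varrho}$ is strictly increasing and continuous
with supremum $\lambda$.
\item[(c)] $\Gamma_\xi:=\Gamma\quo{\lambda_\xi^+}A_\xi$ is good.
\item[(d)] $A_{\xi+1}\cap U(\Gamma_\xi)$ is $\lambda_{\xi+1}$-solvable in $\Gamma_\xi$.
\item[(e)] For each $i<\lambda$, the set $A_{\xi+1}$ is closed under $h_i$ for all large
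$\xi<\varrho$.
\end{itemize}
Note that $\Gamma_0=\Gamma$ is good. At limits we take unions. The set
$A_{\xi+1}\supseteq A_\xi$ is always obtained from $(*)$ with $\Gamma'=\Gamma_\xi$ and
$\nu=\lambda_{\xi+1}$, so that (d) holds. It remains to specify the club from which it
is taken and to check (c).

\medskip\noindent
\textit{Case 1: $\lambda=\mu^+$.} Take $A_{\xi+1}\in D_\lambda$ closed under all $h_i$
with $i\leq\xi$. Since $D_\lambda$ is a club, $A_\xi\in D_\lambda$ for all $\xi>0$. So
(c) follows from (\ref{good}).

\medskip\noindent
\textit{Case 2: $\lambda$ is a regular limit cardinal.} Put $\lambda_0:=\aleph_0$. Given
$A_\xi$, choose $X_\xi\in D_\lambda$ with $A_\xi\subseteq X_\xi$. Choose
$\lambda_{\xi+1}<\lambda$ greater than $\lambda_\xi$, than $|X_\xi|$, and than all values
$f(x)<\lambda$ with $x\in V\cap A_\xi$. Take $A_{\xi+1}\in D_{\lambda_{\xi+1}^+}$
containing $X_\xi$ and closed under all $h_i$ with $i\leq\xi$. By (\ref{good}), (c) holds
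at successors. If $\xi$ is a limit, then $|A_\xi|\leq\lambda_\xi$ and
$A_\xi=\bigcup_{\zeta<\xi}X_\zeta\in D_\lambda$. Moreover no vertex $x\in A_\xi$
satisfies $\lambda_\xi<f(x)<\lambda$. Hence $\Gamma_\xi=\Gamma\quo{\lambda}A_\xi$, which
is good.

\medskip\noindent
\textit{Case 3: $\lambda$ is singular.} Fix in advance a sequence as in (b) with
$\lambda_0\geq\varrho$. For $\zeta<\varrho$ let $h_{\zeta,i}$ $(i<\lambda_\zeta)$ generate
$D_{\lambda_\zeta^+}$, and put
$$\mathcal H_\xi:=\{h_i\colon i<\lambda_\xi\}\cup
\{h_{\zeta,i}\colon\zeta<\varrho,\ i<\min\{\lambda_\zeta,\lambda_\xi\}\}.$$
These sets form an increasing continuous sequence, and
$|\mathcal H_\xi|\leq\lambda_\xi$. Take $A_{\xi+1}$ closed under $\mathcal H_{\xi+1}$. By
continuity, every $A_\xi$ with $\xi>0$ is closed under $\mathcal H_\xi$, and in particular
under all $h_{\xi,i}$. So $A_\xi\in D_{\lambda_\xi^+}$, and (c) follows from
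(\ref{good}).

\medskip

This completes the construction. By (e), $B:=\bigcup_{\xi<\varrho}A_\xi$ belongs to $C$.
Let $F_\xi$ witness (d) and put $F:=\bigcup_{\xi<\varrho}F_\xi$. Then
$F\subseteq E\cap B$ and $\bigcup F\subseteq B$. The sets
$F_\xi\subseteq A_{\xi+1}\setminus A_\xi$ are pairwise disjoint. Let $x\in V\cap B$, say
$x\in A_{\eta+1}\setminus A_\eta$. By the definition of $\Gamma_\xi$,
$$d_{F_\xi}(x)=\begin{cases}
\min\{f(x),\lambda_{\xi+1}\}&\text{if $\xi=\eta$, or if $\xi>\eta$ and $f(x)>\lambda_\xi$,}\\
0&\text{otherwise.}\end{cases}$$
If $f(x)\leq\lambda_{\eta+1}$, only $\xi=\eta$ contributes, and $d_F(x)=f(x)$. If
$f(x)\geq\lambda$, then $d_F(x)=\sum_{\eta\leq\xi<\varrho}\lambda_{\xi+1}=\lambda$.
Finally let $\lambda_{\eta+1}<f(x)<\lambda$. Then $\lambda$ is a limit cardinal. With
$\zeta$ least such that $f(x)\leq\lambda_\zeta$, we have
$$d_F(x)=\sum_{\eta\leq\xi<\zeta}\min\{f(x),\lambda_{\xi+1}\}.$$
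By continuity the terms have supremum $f(x)$. There are at most $f(x)$ of them, because
$\xi\leq\lambda_\xi<f(x)$ for $\xi<\zeta$. So $d_F(x)=f(x)$. Thus $B$ is
$\lambda$-solvable.

\paragraph{Theorem~1} Let $P$ be a hereditary property and $\Gamma$ a pair of any size.
If $\Gamma$ is $(P,\kappa)$-destructed for no regular $\kappa\leq\|\Gamma\|$, then
$\Gamma$ has a perfect factor.

\paragraph{Proof} Let $\lambda:=\|\Gamma\|$. Since $\{U\}$ is a club in
$[U]^{\leq\lambda}$, Lemma~6 shows that $U$ is $\lambda$-solvable. The case
$\kappa=\aleph_0$ of the hypothesis gives $\Gamma\in\mathcal C$, so $f\leq\lambda$. A
witness for the solvability of $U$ is therefore a perfect factor.

\paragraph{Theorem~2} For every pair $\Gamma=(G,f)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Gamma$ has a perfect factor.
\item[(ii)] $\Gamma$ has a property which is hereditary and stable.
\item[(iii)] $\Gamma$ is $(\Pmax,\kappa)$-destructed for no regular
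$\kappa\leq\|\Gamma\|$.
\end{itemize}
If $G$ is a graph, they are also equivalent to
\begin{itemize}
\item[(iv)] $\Gamma$ is $(\Paug,\kappa)$-destructed for no regular
$\kappa\leq\|\Gamma\|$.
\end{itemize}

\paragraph{Proof} The property $\Pperf$ shows that (i) implies (ii). Lemmas~1 and~4(ii)
show that (ii) implies (iii). By Theorem~1 with Lemmas~1 and~3, each of (iii) and (iv)
implies (i). Finally, the restriction of $\Pperf$ to graphs is stable and implies
$\Paug$, so (i) implies (iv) by Lemma~4(ii).

\paragraph{Remark} Hypergraphs bring further problems about graphs under Theorem~2. Let
$\mathcal K$ be any family of nonempty countable subgraphs of a graph $H$. Take their
vertex sets as edges on $V(H)$, and let $f\equiv1$. Then the theorem characterizes when
$V(H)$ can be covered by disjoint members of $\mathcal K$. This includes factors
consisting of triangles or of double rays, and factors in which each degree must lie in
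a prescribed subset of $\omega\cup\{\aleph_0\}$. Using edge sets in place of vertex
sets gives a criterion for decompositions of $H$.

\bigskip

The case $\lambda=\aleph_0$ of the next corollary extends the countable theorem of
\cite{NSS} to pairs of any size that have a factor with only a countable defect.

\paragraph{Corollary~1} Let $F$ be a factor of $\Gamma$ with $d_F=f$ outside a set $X$,
where $|X|\leq\lambda$ and $f\leq\lambda$ on $X$. Then $\Gamma$ has a perfect factor if
and only if it is $(\Pmax,\kappa)$-destructed for no regular $\kappa\leq\lambda$.

\paragraph{Proof} Necessity follows from Lemma~4. That lemma also shows that
$S_\kappa(\Gamma)$ misses a club for every regular $\kappa>\lambda$. So sufficiency
follows from Theorem~1.

\paragraph{Definition} Let $s$ be a finite set of regular uncountable cardinals. We say
that $\Gamma$ has a \begr{$P$-destruction of type $s$} if either $s=\emptyset$ and
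$P(\Gamma)$ fails, or $s$ has a largest element $\kappa$ and
$$\{A\in[U]^{<\kappa}\colon\Gamma\quo{\kappa}A
\text{ has a $P$-destruction of type }s\setminus\{\kappa\}\}$$
is stationary. By induction, $\Gamma$ is then $(P,\max s)$-destructed, where
$\max\emptyset:=\aleph_0$.

\paragraph{Remark} Let $\Gamma\in\mathcal C$, where $G$ is a graph of size $\kappa^+$,
and let $(A_\alpha)_{\alpha<\kappa^+}$ be an increasing continuous sequence in
$[V]^{\leq\kappa}$ with union $V$. Put
$\bar A_\alpha:=A_\alpha\cup\{e\in E\colon e\subseteq A_\alpha\}$. Then
$\Gamma\quo{\kappa^+}\bar A_\alpha$ is the pair called $(G_\alpha,f_\alpha)$ in
\cite{NSS}. A subset of $[U]^{\leq\kappa}$ is stationary exactly if it contains
$\bar A_\alpha$ for stationarily many $\alpha$. So ``$P$-destructed'' in \cite{NSS}
means having a $P$-destruction of type $\{\kappa^+\}$, and Theorems~1 and~2 of that
paper are our Theorem~1 for graphs of size $\aleph_0$ and $\aleph_1$.

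\paragraph{Corollary~2} Suppose that there is no weakly inaccessible cardinal
$\leq\|\Gamma\|$. Then $\Gamma$ has a perfect factor if and only if it has no
$\Pmax$-destruction of any type $s$ with $\max s\leq\|\Gamma\|$. For
$\|\Gamma\|=\aleph_n$ these are the $2^n$ types $s\subseteq\{\aleph_1,\ldots,\aleph_n\}$.
For graphs, $\Pmax$ may be replaced by $\Paug$.

\paragraph{Proof} By Theorem~2 it suffices to show, by induction on regular
$\kappa\leq\|\Gamma\|$, that any $(P,\kappa)$-destructed pair $\Gamma'$ has a
$P$-destruction of a type with maximum $\kappa$. This is clear for $\aleph_0$. Let
$\kappa=\mu^+$. For each $A\in S_\kappa(\Gamma')$, the quotient has a destruction of
some type $s_A$ with $\max s_A<\kappa$. There are at most $\mu$ such types, so by (C1)
one of them, $s$, occurs stationarily often. Then $\Gamma'$ has a destruction of type
$s\cup\{\kappa\}$.

\bigskip

We finally show that every one of these types is needed. Recall that a regular
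uncountable $\kappa$ is weakly Mahlo if the regular cardinals below it form a stationary
set. No successor cardinal is weakly Mahlo. The construction is in the spirit of
Kuratowski's characterization of the alephs \cite{K} and of the families based on
$\lambda$-systems in \cite{S2}.

\paragraph{Theorem~3} Let $s$ be a nonempty finite set of regular uncountable cardinals,
none of them weakly Mahlo. There is a bipartite graph $G$ of size $\max s$ such that the
pair $\Gamma_s:=(G,1)$, with $f$ constantly $1$, satisfies the following.
\begin{itemize}
\item[(i)] $\Gamma_s$ has a $\Pmax$-destruction of type $t$ if and only if $t=s$.
\item[(ii)] $\Gamma_s$ is $(\Pmax,\kappa)$-destructed if and only if $\kappa=\max s$.
\end{itemize}
In particular $G$ has no perfect matching.

\paragraph{Proof} Let $s=\{\kappa_1>\cdots>\kappa_n\}$. Choose closed unbounded sets
$C_i\subseteq\kappa_i$ which contain no regular cardinal and consist of ordinal powers
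$\omega^\gamma$ with $\gamma>0$. Then $C_i\cap\nu$ is bounded in $\nu$ for every regular
$\nu<\kappa_i$. Also, each nonempty final segment of an ordinal $\alpha\in C_i$ has size
$|\alpha|$.

The vertices of $G$ are the \begr{points} $p\in C_1\times\cdots\times C_n$ and the
triples $(i,q,k)$ with $1\leq i\leq n$, $q\in\kappa_1\times\cdots\times\kappa_n$ and
$k<\omega$. For fixed $i$ and $q$, the triples form a ray $R(i,q)$ in the order of $k$.
Let $p[i,\xi]$ arise from $p$ by changing the $i$-th coordinate to $\xi$. Join each point
$p$ to the first vertex of $R(i,p[i,\xi])$, for all $i$ and all $\xi<p_i$. There are no
other edges. This graph is bipartite and has size $\kappa_1$.

Let $t=\{\nu_1>\cdots>\nu_m\}$ be a possibly empty set of regular uncountable cardinals.
Take a regular $\theta$ above all members of $s\cup t$ with $G\in H(\theta)$. A
\begr{$t$-sequence} consists of elementary submodels $M_1,\ldots,M_m$ of $H(\theta)$ such
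that $|M_j|<\nu_j$, $M_j\cap\nu_j\in\nu_j$, and $M_j$ has among its elements $\nu_j$, all
$\kappa_i$ and $C_i$, and $M_1,\ldots,M_{j-1}$. By elementarity,
\begin{equation}\label{small}
X\in M_j\text{ and }|X|<\nu_j\quad\text{imply}\quad X\subseteq M_j.
\end{equation}
Put $N:=M_1\cup\cdots\cup M_m$, and let $G-N$ be the subgraph induced on $V\setminus N$.
A ray $R(i,q)$ lies inside $N$ if $q\in N$, and is disjoint from $N$ otherwise.

\medskip\noindent
\textit{Claim.} For every $t$-sequence, $(G-N,1)$ fails to have $\Pmax$ if and only if
$t=s$.

\medskip

Suppose first only that $s\subseteq t$. Define $j(i)$ by $\nu_{j(i)}=\kappa_i$, and put
$p^*_i:=M_{j(i)}\cap\kappa_i$. Since $C_i\in M_{j(i)}$, we have $p^*_i\in C_i$, so $p^*$
is a point. Moreover
\begin{equation}\label{coord}
p_i^*\in M_k\quad\text{if and only if}\quad k\neq j(i).
\end{equation}
For $k>j(i)$ this holds because $M_{j(i)}\in M_k$. For $k<j(i)$ it holds because
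$\kappa_i\subseteq M_k$ by (\ref{small}). For $k=j(i)$ it holds because
$p_i^*\notin p_i^*$.

If $t=s$, then (\ref{coord}) shows that $p^*\notin N$, and that $p^*[i,\xi]\in M_i$ for
all $i$ and all $\xi<p^*_i$. So $p^*$ is isolated in $G-N$, and $\Pmax$ fails.

Conversely, let $\Pmax$ fail. By Lemma~1, $\Pray$ fails too. So some point $p\notin N$ is
adjacent to only finitely many rays of $G-N$. Fix $i$ and put
$Z_j:=\{\xi<p_i\colon p[i,\xi]\in M_j\}$. Then $Z_1\cup\cdots\cup Z_m$ is cofinite in
$p_i$. Consider $j$ with $Z_j\neq\emptyset$. All coordinates of $p$ other than the
$i$-th lie in $M_j$, and therefore $p_i\notin M_j$. By (\ref{small}) this excludes
$\nu_j>\kappa_i$. Two possibilities remain.
\begin{itemize}
\item If $\nu_j<\kappa_i$, then $C_i\cap\nu_j\subseteq M_j$ by (\ref{small}). Hence
$p_i\geq\nu_j$, and $|Z_j|\leq|M_j|<|p_i|$.
\item If $\nu_j=\kappa_i$, then $Z_j\subseteq M_j\cap\kappa_i$, and this ordinal is at
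most $p_i$.
\end{itemize}
By the choice of $C_i$, a proper initial segment of $p_i$ together with finitely many
sets of size less than $|p_i|$ cannot cover a cofinite part of $p_i$. So there is a $j$
with $\nu_j=\kappa_i$ and $M_j\cap\kappa_i=p_i$. As $i$ was arbitrary, $s\subseteq t$ and
$p=p^*$. If some $\nu_k$ were not in $s$, then (\ref{coord}) would give $p\in M_k$. Hence
$t=s$, and the Claim is proved.

\medskip

Given $M_1,\ldots,M_{j-1}$, the possible models $M_j$ form a club in
$[H(\theta)]^{<\nu_j}$. By (C2), their traces on any subset of $U(\Gamma_s)$ contain a
club. Starting from $\Gamma_s$, take successively the quotient at $\nu_j$ by the trace
of $M_j$ on the current pair. The result is $(G-N,1)$, because an edge in $M_j$ has both
ends in $M_j$.

Every $s$-sequence leads to a failure of $\Pmax$. By downward induction on $j$, the pair
reached after $j$ steps therefore has a destruction of type
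$\{\kappa_{j+1},\ldots,\kappa_n\}$. So $\Gamma_s$ has one of type $s$ and is
$(\Pmax,\kappa_1)$-destructed.

If $\Gamma_s$ has a destruction of type $t$, choose $M_1,\ldots,M_m$ in turn with traces
in the stationary sets given by the definition. Then $(G-N,1)$ fails to have $\Pmax$, so
$t=s$. If $\Gamma_s$ is $(\Pmax,\kappa)$-destructed, proceed in the same way, starting
with $\kappa$. After each choice the definition supplies a smaller regular cardinal at
which the quotient is destructed, and we stop on reaching $\aleph_0$. This produces a
$t$-sequence with $\max t=\kappa$ for which $\Pmax$ fails. So $\kappa=\max s$. The last
assertion follows from Theorem~2.

\paragraph{Corollary~3}
\begin{itemize}
\item[(i)] No type can be omitted from the $\Pmax$-criterion of Corollary~2, even for
perfect matchings of bipartite graphs. In particular no fixed bound on $|s|$ suffices
for all graphs of size less than $\aleph_\omega$.
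\item[(ii)] Theorem~2 of \cite{NSS} is false with $\aleph_2$ in place of $\aleph_1$.
\end{itemize}

\paragraph{Proof} (i) For $s\neq\emptyset$ use $\Gamma_s$. For $s=\emptyset$ use the path
with three vertices and $f\equiv1$. It has no perfect factor, and it has no destruction
of a nonempty type because its quotient by $U$ is empty.

(ii) The pair $\Gamma_{\{\aleph_1,\aleph_2\}}$ has size $\aleph_2$, has the hereditary
property $\Pmax$, and has no $\Pmax$-destruction of type $\{\aleph_2\}$. Yet it has no
perfect factor.

\end{document}
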